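# Cherednik algebras and moduli of vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the functor of Arakawa, Suzuki and Tsuchiya from the projective line to an arbitrary curve. It takes twisted $\mathcal D$-modules on moduli of rank $m$ bundles to modules over the Cherednik algebra of $N$ points on the curve. At every level we determine all morphisms and extensions between the resulting modules. For stable bundles of coprime rank and degree and $N>m^2(2g-2)$, the functor multiplies Ext groups by the cohomology of a projective space. With a level structure it is fully faithful: for large $N$ on stable bundles, and in the limit on bounded families.

## Introduction

**0.1.** The trigonometric Cherednik algebra is generated by the symmetric group $\mathfrak S_N$, the Laurent polynomials in $x_1,\dots,x_N$, and the Dunkl operators. It depends on a parameter $\kappa$. Following Cherednik [C], Arakawa, Suzuki and Tsuchiya [AST] made it act on coinvariants of $\widehat{\mathfrak{sl}}_m$-modules of level $\kappa-m$. These are the conformal coinvariants on the projective line with $N$ copies of $\mathbb C^m$ inserted. Khoroshkin and Nazarov [KN] showed that the intertwining operators between generic induced modules come from the Zhelobenko operators of $\widehat{\mathfrak{sl}}_m$.

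This raises two questions. Does the affine Lie algebra account for all morphisms and extensions between the modules that it produces? And does the correspondence depend on the curve being rational?

Both sides make sense on any smooth projective curve $X$. Etingof [E] defined a sheaf of Cherednik algebras $H_N$ on the symmetric power $X^{(N)}$. The global counterparts of modules over the affine Lie algebra are the twisted $\mathcal D$-modules on moduli of vector bundles. We answer the two questions in this setting for every $\kappa$, including the critical value $\kappa=0$.

**0.2.** Let $X$ have genus $g\geqslant1$. Let $M$ be the moduli space of stable bundles of coprime rank $m$ and degree $d$. It has dimension $n=m^2(g-1)+1$ and carries a universal bundle $\mathcal E$. For a module $\mathcal F$ over the twisted differential operators of level $\kappa-m$ on $M$, we make $H_N$ act on
$$\Phi(\mathcal F)=R\Gamma\bigl(M,\ \mathcal E_{x_1}\otimes\dots\otimes\mathcal E_{x_N}\otimes\mathcal F\bigr).$$
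Our main result, Theorem 4.1, states that for $N>m^2(2g-2)$ and all complexes $\mathcal F,\mathcal G$,
$$\operatorname{Ext}^*_{H_N}(\Phi\mathcal F,\Phi\mathcal G)\;\cong\;\operatorname{Ext}^*_{\mathcal D}(\mathcal F,\mathcal G)\otimes H^*(\mathbb P^{N-n}).$$
In particular, the twisted $\mathcal D$-modules on $M$ embed fully faithfully into the derived category of Cherednik modules. No holonomicity or genericity is assumed.

For $m=1$ the underlying transform is the Fourier–Mukai transform followed by pullback along the Abel–Jacobi map. That map is a $\mathbb P^{N-g}$-bundle when $N>2g-2$. Theorem 4.1 is a non-abelian analogue of this fact.

We also allow a level structure along any nonzero effective divisor $D$, reduced or not, in any genus. Then the projective space disappears (Theorem 4.2). On stable bundles, $\Phi$ is fully faithful on the derived category once $N>m^2(2g-2+\deg D)$. On any bounded family of bundles, with $D$ large enough, it is fully faithful in the limit $N\to\infty$. The algebra of [AST, KN] appears for $X=\mathbb P^1$ and $D=0+\infty$.

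Theorem 4.1 has a topological consequence. Let $\mathbb E$ be the local system of endomorphisms of the Knizhnik–Zamolodchikov bundle of non-abelian theta functions. It lives on the space of $N$ distinct unordered points of $X$. For large level, Corollary 4.4 gives
$$H^*(X^{(N)},j_*\mathbb E)\cong H^*(M)\otimes H^*(\mathbb P^{N-n}).$$

We do not describe the essential image of $\Phi$. We also do not treat the whole moduli stack when $D=0$.

**0.3.** In genus zero the functor of [AST] was developed by Suzuki [S] and by Varagnolo and Vasserot [VV], and at the critical level by Przeździecki [P]. The resulting comparison of categories $\mathcal O$ was completed by Rouquier, Shan, Varagnolo and Vasserot [RSVV] and by Losev [L]. For general curves, Finkelberg and Ginzburg [FG] obtained Cherednik modules by Hamiltonian reduction from moduli of torsion sheaves. In [ABC] it is shown that Kac–Moody localization generates the twisted $\mathcal D$-modules on quasi-compact parts of the moduli stack. That theorem uses all finite sets of points and all representations. We use only the vector representation and, on stable bundles, a single explicit $N$.

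The closest earlier work in commutative geometry is that of Krug [K]. He used the kernel $\mathcal E^{\boxtimes N}$ to embed the coherent derived category of $M$, and of certain moduli spaces of sheaves on surfaces, into that of a symmetric quotient stack. Our Proposition 3.1 applies this method to spectral sheaves, and its case $D\ne0$ is a variant of his theorem. Box powers of spectral sheaves were used earlier by Arinkin [Ar]. The shape of Theorem 4.1 is that of Addington's $\mathbb P$-functors [Ad]. What is new here is the duality between $\mathcal D$-modules and Cherednik modules.

Section 1 introduces the Cherednik algebras, and Section 2 constructs $\Phi$. Section 3 treats its commutative limit. The theorems are proved in Section 4. Throughout, sheaves are quasi-coherent, and derived categories are unbounded and carry their dg enhancements.

## 1. Cherednik algebras

**1.1.** Let $X$ be a connected smooth projective complex curve of genus $g$, with canonical bundle $K$. Fix an effective divisor $D$, a point $o\in X$, integers $m,N\geqslant 1$, and numbers $\kappa,\nu\in\mathbb C$. If $D\ne0$, we require that $o\in D$ and $\nu=0$.

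A *chart* is an $\mathfrak S_N$-stable affine open set $B\subset X^N$ together with a rational function $x$ on $X$, where $x(o)=0$. For each $(a_1,\dots,a_N)\in B$, we require $x$ to be regular, unramified and injective on the set $\{a_1,\dots,a_N,o\}\cup D$. Charts cover $X^N$. Write $x_p=x(a_p)$ and $\partial_p=\partial/\partial x_p$. Let $f$ be the monic polynomial whose divisor is $x(D)$.

Let $X^N_\circ$ be the set of tuples of distinct points outside $D\cup\{o\}$. On it let $\mathcal A$ be the sheaf of algebras generated in each chart by the functions and by commuting elements $\nabla_1,\dots,\nabla_N$ with $[\nabla_p,\varphi]=\kappa\,\partial_p\varphi$. For another coordinate $\tilde x$, with $u=d\tilde x/dx$, the generators are related by
$$\tilde\nabla_p=u(x_p)^{-1}\Bigl(\nabla_p+\frac m2\,\frac{u'(x_p)}{u(x_p)}\Bigr).\tag{1.1}$$
Let $s_{pq}\in\mathfrak S_N$ be the transpositions. In $\mathcal A\rtimes\mathfrak S_N$ put
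$$y_p=\nabla_p+\frac{\nu}{x_p}+\sum_{q\ne p}\frac{s_{pq}}{x_p-x_q},\qquad z_p=f(x_p)\,y_p .$$
The *Cherednik algebra* $H=H_N$ is the sheaf on $X^{(N)}$ generated in each chart by $\mathcal O_B\rtimes\mathfrak S_N$ and $z_1,\dots,z_N$, inside the direct image of $\mathcal A\rtimes\mathfrak S_N$. A change of chart multiplies $z_p$ by a unit and adds an element of $\mathcal O\rtimes\mathfrak S_N$. So $H$ is well defined.

For $D=0$ this is a twisted Cherednik algebra in the sense of [E]. For $X=\mathbb P^1$ and $D=0+\infty$, its sections over the torus form the trigonometric Cherednik algebra. Replacing $s_{pq}$ by $-s_{pq}$ gives the sign convention of [KN].

Filter $H$ by the degree in the $z_p$. Let $S$ be the total space of $K(D)$.

**Proposition 1.1.** *We have $\operatorname{gr}H=\mathcal O_{S^N}\rtimes\mathfrak S_N$.*

*Proof.* The Dunkl operators $y_p$ commute. The term $\nu/x_p$ does not affect this, since its contribution to $[y_p,y_q]$ cancels by symmetry. Hence
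$$[z_p,z_q]=\frac{f(x_p)-f(x_q)}{x_p-x_q}\,(z_p-z_q)\,s_{pq}.$$
Also $[z_p,\varphi]\in\mathcal O\rtimes\mathfrak S_N$ for any function $\varphi$, and $\mathfrak S_N$ permutes the $z_p$. So the ordered monomials in the $z_p$ span $H$ over $\mathcal O\rtimes\mathfrak S_N$. Their leading terms in the $\nabla_p$ are independent. The symbol of $z_p$ transforms as the local generator $f(x_p)\partial_p$ of $K(D)^{-1}$. $\square$

We write $\tilde H$ for the Rees algebra of $H$. It is non-negatively graded, with a central parameter $\hbar$ of degree one. We put $\bar H=\tilde H/\hbar\tilde H=\operatorname{gr}H$. For a graded module $P$ we put $P(i)_j=P_{i+j}$.

**1.2.** Suppose that $D=0$. A symmetric invertible function $\varphi$ defines a derivation of $H$ which vanishes on $\mathcal O\rtimes\mathfrak S_N$ and maps $\nabla_p$ to $\partial_p\log\varphi$. This derivation lowers the filtration by one. The transition functions on $X^{(N)}$ of the line bundle $\mathcal O(o)^{\boxtimes N}$ therefore give a Čech cocycle $\delta=(\delta_{ij})$ of derivations.

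Let $P$ be a complex of $H$-modules, with Čech resolution $\check P$. The formula
$$b\,(v,w)=(bv,\ bw+\delta(b)\cup v),\qquad b\in H,$$
makes $\check P\oplus\check P[1]$ an extension of $\check P$ by $\check P[1]$. Its connecting map is a natural transformation
$$h:P\to P[2].$$
The same construction gives $h:P\to P(-1)[2]$ for graded modules over $\tilde H$ or $\bar H$. It is compatible with setting $\hbar=0$ or $\hbar=1$.

**1.3.** Suppose that $D\neq0$. Let $\iota:X^N\to X^{N+m}$ place the last $m$ points at $o$.

**Proposition 1.2.** *For any $H_{N+m}$-module $P$, the sheaf $\iota^*P$ is naturally an $H_N$-module. This action commutes with the permutations of the last $m$ points.*

*Proof.* The function $f(x)/x$ is a polynomial. For $p\leqslant N$ put
$$z'_p=z_p-\sum_{q>N}\frac{f(x_p)}{x_p}\,s_{pq}\in H_{N+m}.$$
For $q>N$ we have $[z'_p,x_q]=x_q\,\dfrac{f(x_p)}{x_p}\,s_{pq}$. Hence $z_p'$ acts on $\iota^*P=P/\sum_{q>N}x_qP$. Moreover,
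$$z'_p=f(x_p)\Bigl(\nabla_p+\sum_{r\leqslant N,\ r\ne p}\frac{s_{pr}}{x_p-x_r}\Bigr)+\sum_{q>N}\frac{x_q\,f(x_p)}{x_p(x_p-x_q)}\,s_{pq}.$$
So over $X^N_\circ$ the element $z_p'$ acts on $\iota^*H_{N+m}$ by the formula defining $z_p\in H_N$. This sheaf is torsion free by Proposition 1.1, so it is an $H_N$-module. Finally, $\iota^*P=\iota^*H_{N+m}\otimes_{H_{N+m}}P$. $\square$

Let $\operatorname{Res}P$ be the part of $L\iota^*P$ that is antisymmetric in the last $m$ points. The bimodule $\iota^*H_{N+m}$ is filtered, so $\operatorname{Res}$ is also defined over $\tilde H$ and $\bar H$. The elements $z_p'$ and $z_p$ have the same symbol. Thus over $\bar H$ the functor simply forgets the action of $z_q$ for $q>N$ before restricting.

## 2. Vector bundles

**2.1.** We consider bundles of rank $m$ and degree $d$ on $X$, in two settings.

*The case $D\ne0$.* Let $\mathcal U$ be a quasi-compact open substack of the moduli stack such that
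$$\operatorname{Hom}(E,E'(-D))=0\quad\text{for all }E,E'\in\mathcal U.\tag{2.1}$$
This holds for semistable bundles and any $D\ne0$. It also holds for any quasi-compact $\mathcal U$ if $\deg D$ is large. Let $Y\to\mathcal U$ be the torsor of trivializations along $D$, with group $G=GL_m(\mathcal O_D)$. It is a smooth algebraic space. Let $\mathcal E$ be the universal bundle.

*The case $D=0$.* Assume that $g\geqslant1$ and $\gcd(m,d)=1$. Let $Y=M$, with a universal bundle $\mathcal E$. The stack of stable bundles is $\mathcal U=M/G$, where $G=\mathbb G_m$ acts trivially. We set
$$\nu=(\kappa d-N)/m.\tag{2.2}$$

In both cases choose a square root of $K$, and put $\lambda(\mathcal E)=\det R\Gamma(X,\mathcal E\otimes K^{1/2})^{-1}$. Let $\mathcal D$ be the sheaf of differential operators on $Y$ twisted by the formal product
$$\mathcal L=\lambda(\mathcal E)^{\kappa-m}\otimes\lambda(\det\mathcal E)\otimes(\det\mathcal E_o)^{\nu}.$$
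Scalar automorphisms act on $\mathcal E$ with weight $1$. They act on $\mathcal L$ with weight $-\kappa d+m\nu$, which equals $-N$ in the case (2.2).

Let $\mathsf C_N$ be the derived category of weakly $G$-equivariant $\mathcal D$-modules on which the scalars act with weight $-N$. Such modules are in particular sheaves on $\mathcal U$. For $D=0$, the category $\mathsf C_N$ is just the derived category of all $\mathcal D$-modules on $M$.

**2.2.** Fix a chart $(B,x)$. Let $Z\subset X\times B$ be the union of $D$, $o$ and the $N$ moving points. Let $\hat{\mathcal O}$ and $\hat{\mathcal K}$ be the rings of functions on its formal and punctured formal neighbourhoods. Let $\hat Y\to\mathcal U\times B$ classify trivializations of the bundle on the formal neighbourhood. Let $\Gamma\subset GL_m(\hat{\mathcal O})$ be the subgroup of matrices congruent to $1$ modulo $D$.

Take a $\mathcal D$-module $\mathcal F$ on an affine scheme étale over $Y$. If $D=0$, give it weight $-N$. Let $W$ be the space of sections of its pullback to $\hat Y$. It is flat over $B$. We use the following standard properties of the loop group uniformization; see [BD, Sections 1–2] and [FB, Chapter 18].

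(a) Regluing of bundles along $Z$ gives an $\mathcal O_B$-linear smooth action on $W$ of the central extension of $\mathfrak{gl}_m\otimes\hat{\mathcal K}$ with the cocycle
$$\operatorname{Res}_Z\bigl((\kappa-m)\operatorname{tr}(d\xi\cdot\eta)+\operatorname{tr}d\xi\cdot\operatorname{tr}\eta\bigr).$$
The tangent vector to $Y$ defined by $\xi$ is its Čech class in $H^1(X,\operatorname{End}E(-D))$. For $\xi\in\operatorname{Lie}\Gamma$, the action given by the torsor structure is $\xi+\nu\operatorname{tr}\xi(o)$.

(b) The formal neighbourhood of $Z$ does not change under infinitesimal motions of the points. Hence the $\partial_p$ act on $W$ and commute, and $[\partial_p,\xi]=\partial_p\xi$. Here $\xi$ is differentiated at fixed $x$.

(c) These actions do not depend on the coordinate, thanks to the twist by $K^{1/2}$. They are compatible with enlarging $Z$. Where $Z$ splits into disjoint parts, the corresponding summands of the Lie algebra commute.

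Put $V=\mathbb C^m$, with matrix units $E_{ab}$. A superscript $(p)$ denotes the action on the $p$-th factor of $V^{\otimes N}$. The sections of $\mathcal E^{\boxtimes N}\otimes\mathcal F$ over $B$ are the vectors of $V^{\otimes N}\otimes W$ annihilated by all the operators
$$\rho(\xi)=\xi+\sum_q\xi(x_q)^{(q)}+\nu\operatorname{tr}\xi(o),\qquad \xi\in\operatorname{Lie}\Gamma .$$
We call these vectors *invariant*.

**2.3.** Over $X^N_\circ$ put $t=x-x_p$. Let $E_{ab}t^{k}$ denote the element of the loop algebra supported at the $p$-th point only. Define the Knizhnik–Zamolodchikov operators
$$\nabla_p=\kappa\,\partial_p+T_p,\qquad T_p=\sum_{a,b}E_{ab}^{(p)}\,E_{ba}t^{-1}.\tag{2.3}$$

**Proposition 2.1.** *The operators (2.3) define an action of $\mathcal A\rtimes\mathfrak S_N$ on $\mathcal E^{\boxtimes N}\otimes\mathcal F$ over $X^N_\circ$.*

*Proof.* Let $v$ be invariant. We have $[\partial_p,\rho(\xi)]=\rho(\partial_p\xi)+\xi'(x_p)^{(p)}$, where $\xi'=d\xi/dx$. Therefore
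$$\rho(\xi)\,\partial_pv=-\xi'(x_p)^{(p)}v.$$

We claim that $\rho(\xi)\,T_pv=\kappa\,\xi'(x_p)^{(p)}v$. Both sides vanish if $\xi$ is supported away from the $p$-th point. They also vanish if $\xi=At^k$ with $A\in\mathfrak{gl}_m$ and $k=0$ or $k\geqslant2$. For $\xi=At$, property (a) and the invariance of $v$ give
$$\rho(\xi)\,T_pv=\Bigl(-\sum_{a,b}E_{ab}[A,E_{ba}]+(\kappa-m)A+\operatorname{tr}A\Bigr)^{(p)}v=\kappa A^{(p)}v .$$
Here we used $\sum E_{ab}AE_{ba}=\operatorname{tr}A$ and $\sum E_{ab}E_{ba}=m$. Thus $\nabla_pv$ is invariant.

The $\nabla_p$ commute by (b) and (c), and $\mathfrak S_N$ permutes them. For another coordinate,
$$(\tilde x-\tilde x_p)^{-1}=u(x_p)^{-1}\Bigl(t^{-1}-\frac{u'(x_p)}{2u(x_p)}+O(t)\Bigr).$$
The operator $\sum E^{(p)}_{ab}E_{ba}t^0$ acts on invariant vectors as $-m$. This gives (1.1). $\square$

**Proposition 2.2.** *This action extends to an action of $H_N$ on $\mathcal E^{\boxtimes N}\otimes\mathcal F$ over all of $X^N$. It is natural in $\mathcal F$ and commutes with $G$.*

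*Proof.* Write $s_{pq}=k_{pq}\sigma_{pq}$, where $k_{pq}$ exchanges two points and $\sigma_{pq}=\sum E^{(p)}_{ab}E^{(q)}_{ba}$ exchanges two factors $V$. Consider the elements
$$\xi_{ba}=\frac{f(x)\,E_{ba}}{x-x_p}\in\mathfrak{gl}_m\otimes\hat{\mathcal K}.$$
They are supported along the whole of $Z$ and are defined over all of $B$. Over $X^N_\circ$, decompose them into their components at the points of $Z$. On invariant vectors we get
$$\sum_{a,b}E_{ab}^{(p)}\xi_{ba}=f(x_p)\,T_p-mf'(x_p)+\sum_{q\ne p}\frac{f(x_q)\,\sigma_{pq}}{x_p-x_q}+\frac{\nu}{x_p}.$$
The components along $D$ contribute nothing, because they lie in $\operatorname{Lie}\Gamma$. Since $f=1$ whenever $\nu\ne0$, it follows that
$$z_p=\kappa f(x_p)\,\partial_p+\sum_{a,b}E^{(p)}_{ab}\xi_{ba}+mf'(x_p)+\sum_{q\ne p}\frac{f(x_p)\,k_{pq}-f(x_q)}{x_p-x_q}\,\sigma_{pq}.\tag{2.4}$$

The divisor $Z$ depends only on the unordered tuple of points. So $W$ is pulled back from $B/\mathfrak S_N$, and the divided differences in (2.4) preserve it. Hence (2.4) is defined on $V^{\otimes N}\otimes W$ over all of $B$. As $W$ is torsion free over $B$, this operator preserves invariant vectors, and the relations of $H_N$ hold.

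Naturality is clear. The group $G$ only changes the trivialization along $D$, so it commutes with (2.3). $\square$

Formula (2.4) is the global form of the Cherednik operator of [AST].

**2.4.** Taking the derived direct image along $\mathcal U$, we get the functor
$$\Phi=\Phi_N:\ \mathsf C_N\to D(H_N\text{-mod}),\qquad \mathcal F\mapsto R\Gamma(\mathcal U,\mathcal E^{\boxtimes N}\otimes\mathcal F).$$
The sheaves $\mathcal D$ and $H$ are flat over the structure sheaves. So on the underlying complexes $\Phi$ is the integral transform with kernel $\mathcal E^{\boxtimes N}$.

Proposition 2.2 makes $\mathcal E^{\boxtimes N}\otimes\mathcal D$ an $(H,\mathcal D)$-bimodule, and $\Phi$ is obtained by tensoring with it. By (2.4), this bimodule is filtered by the order of differential operators. Let $\tilde{\mathcal D}$ be the Rees algebra of $\mathcal D$, and put $\bar{\mathcal D}=\operatorname{gr}\mathcal D$. The Rees bimodule and the associated graded bimodule define functors $\tilde\Phi$ and $\bar\Phi$ from modules over $\tilde{\mathcal D}$ and $\bar{\mathcal D}$ to modules over $\tilde H$ and $\bar H$. On the underlying graded complexes, they apply the same integral transform in each degree.

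A cotangent vector to $Y$ at $E$ is a Higgs field $\theta\in H^0(X,\operatorname{End}E\otimes K(D))$. Write it locally as $\theta(x)\,dx/f(x)$. With a suitable sign in Serre duality, its pairing with the class of $\xi_{ba}$ is the matrix entry $\theta_{ab}(x_p)$. Hence (2.4) shows that
$$z_p\ \text{ acts on }\ \mathcal E^{\boxtimes N}\otimes\bar{\mathcal D}\ \text{ as }\ \theta(x_p)^{(p)}.\tag{2.5}$$

**2.5.** Let $D\ne0$. The line bundle $\det\mathcal E_o$ is trivialized on $Y$, so tensoring with it acts on weakly equivariant $\mathcal D$-modules. For $\mathcal F\in\mathsf C_N$ and $k\geqslant 0$ put
$$\Phi^k(\mathcal F)=\Phi_{N+mk}\bigl(\mathcal F\otimes(\det\mathcal E_o)^{-k}\bigr).$$

**Proposition 2.3.** *We have $\operatorname{Res}\Phi^{k+1}\cong\Phi^k$. The same holds for the Rees and the associated graded functors.*

*Proof.* It suffices to take $k=0$. The antisymmetric part of $\iota^*(\mathcal E^{\boxtimes(N+m)}\otimes\mathcal D)$ is $\mathcal E^{\boxtimes N}\otimes\det\mathcal E_o\otimes\mathcal D$, compatibly with the filtrations. For $p\leqslant N$, formula (2.3) makes sense wherever the $p$-th point is distinct from the other points of $Z$. It involves that point only, and it respects the trivialization at $o$. By the proof of Proposition 1.2, the two actions of $H_N$ agree over $X^N_\circ$. Hence they agree everywhere. $\square$

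## 3. Higgs bundles

**3.1.** Let $\mathcal M$ be the stack of Higgs bundles $(E,\theta)$ with $E\in\mathcal U$. It is a vector bundle over $\mathcal U$, and equivariant $\bar{\mathcal D}$-modules are the sheaves on $\mathcal M$. A Higgs bundle is the same as a sheaf $L$ on $S$ whose direct image on $X$ is $E$. Let $\mathcal P$ be the universal such sheaf on $S\times\mathcal M$.

By Proposition 1.1 and (2.5), the functor $\bar\Phi$ is the integral transform with kernel $\mathcal P^{\boxtimes N}$. It takes complexes of weight $-N$ on $\mathcal M$ to $\mathfrak S_N$-equivariant complexes on $S^N$. In this section we ignore the gradings.

Let $\mathcal R$ be the perfect complex on $\mathcal M\times\mathcal M$ with the fibres
$$R\operatorname{Hom}_S(L_1,L_2)=R\Gamma\bigl(X,\ \mathcal Hom(E_1,E_2)\to\mathcal Hom(E_1,E_2)\otimes K(D)\bigr).$$
The arrow is $\phi\mapsto\theta_2\phi-\phi\theta_1$. The Euler characteristic of a fibre is $-e$, where
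$$e=m^2(2g-2+\deg D).$$
By Serre duality, $\operatorname{Ext}^2_S(L_1,L_2)$ is dual to $\operatorname{Hom}_S(L_2,L_1(-D))$.

The stack $\mathcal M$ is a quotient of a quasi-projective scheme by a linear group. By [BFN, Theorem 1.2], colimit preserving endofunctors of its derived category, and their natural transformations, are the same as kernels on $\mathcal M\times\mathcal M$ and their morphisms.

The support of $\mathcal P$ is proper over $\mathcal M$. So $\bar\Phi$ has a left adjoint $\bar\Phi^L$, whose kernel is given by Grothendieck duality. By the Künneth formula, $\bar\Phi^L\bar\Phi$ has the perfect kernel
$$\bigl((\mathcal R^{\otimes N})^{\mathfrak S_N}\bigr)^\vee=\operatorname{Sym}^N(\mathcal R^\vee).\tag{3.1}$$
The symmetric power is taken in the graded sense. The counit of the adjunction is dual to the section given by the identity endomorphism of $L^{\boxtimes N}$ on the diagonal.

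**3.2.** Put $r=N-n$ if $D=0$, and $r=0$ otherwise. For each of the functors $\Phi$ and $\bar\Phi$ we have the map
$$\alpha:\ \bigoplus_{i=0}^{r}R\operatorname{Hom}(\mathcal F,\mathcal G)[-2i]\to R\operatorname{Hom}(\Phi\mathcal F,\Phi\mathcal G),\qquad (u_i)\mapsto\sum_i h^i\,\Phi(u_i).\tag{3.2}$$
It is also defined for graded modules, with $\mathcal G(i)$ in the $i$-th summand.

**Proposition 3.1.** *Suppose that all bundles in $\mathcal U$ are stable and that $N>e$. Then $\alpha$ is an isomorphism for $\bar\Phi$.*

*Proof.* Here $\mathcal M$ is a $\mathbb G_m$-gerbe over a smooth quasi-projective variety. By adjunction, $\alpha$ comes from a transformation $\bar\Phi^L\bar\Phi\to\bigoplus_i\mathrm{id}[2i]$. The kernel of its cone is a bounded coherent complex, so it vanishes if its fibres do.

Let $\mathcal O_L$ be the skyscraper sheaf of weight $-N$ at a point $L$. Up to duality and shift, the fibre at $(L_1,L_2)$ is the cone of $\alpha$ for $\mathcal F=\mathcal O_{L_1}$ and $\mathcal G=\mathcal O_{L_2}$. We have $\bar\Phi(\mathcal O_L)=L^{\boxtimes N}$.

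Suppose that $L_1\not\cong L_2$. By stability $\operatorname{Ext}_S^*(L_1,L_2)$ lies in degree one, where it has dimension $e$. The target of $\alpha$ is then a shift of $\Lambda^N\mathbb C^e=0$. The source vanishes too.

Suppose that $L_1=L_2=L$, and put $R=\operatorname{Ext}^*_S(L,L)$. Then $R^0=\mathbb C$, and $R^1$ is the tangent space at $L$. Thus $\operatorname{Ext}^*(\mathcal O_L,\mathcal O_L)=\Lambda R^1$, and the functor gives an algebra homomorphism
$$\Lambda R^1\to(R^{\otimes N})^{\mathfrak S_N}.$$
In degree one it is the Kodaira–Spencer map of the family $L^{\boxtimes N}$, namely $\xi\mapsto\sum_p\xi^{(p)}$.

If $D\ne0$, then $R^2=0$ and $\dim R^1=e+1\leqslant N$. The target is $\bigoplus_{j\leqslant N}\Lambda^jR^1$, and the homomorphism is bijective.

Let $D=0$. Then $\dim R^1=e+2=2n$, and the trace identifies $R^2$ with $H^1(X,K)=\mathbb C$. The product $R^1\times R^1\to R^2$ is skew-symmetric, and it is non-degenerate by Serre duality. Therefore $R$ is isomorphic to the cohomology ring of a compact Riemann surface $\Sigma$ of genus $n$. It follows that
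$$(R^{\otimes N})^{\mathfrak S_N}\cong H^*(\Sigma^{(N)}).$$

The cocycle defining $h$ has the class $\sum_p c^{(p)}\in H^1(X^N,\Omega^1)$, where $c=c_1(\mathcal O(o))$. So $h$ acts on $L^{\boxtimes N}$ as $\sum_p\eta^{(p)}$. Here $\eta\in R^2$ is the image of $c\cdot\mathrm{id}\in H^1(X,\operatorname{End}E\otimes K)$. Its trace is $mc\ne0$.

Since $N>2n-2$, the Abel–Jacobi map $\Sigma^{(N)}\to\operatorname{Jac}\Sigma$ is a $\mathbb P^{N-n}$-bundle; see [M]. The classes $\sum_p\xi^{(p)}$ are the pullbacks of $H^1(\operatorname{Jac}\Sigma)$. The class $\sum_p\eta^{(p)}$ restricts to a nonzero multiple of the hyperplane class of the fibre. By the Leray–Hirsch theorem, $H^*(\Sigma^{(N)})$ is free over $\Lambda R^1$ with the basis $1,h,\dots,h^{N-n}$. This says exactly that $\alpha$ is bijective. $\square$

**3.3.** Let $D\ne0$, and let $\mathcal U$ be arbitrary subject to (2.1). Proposition 2.3 gives a map
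$$\beta:\ R\operatorname{Hom}(\mathcal F,\mathcal G)\to\operatorname*{holim}_k\,R\operatorname{Hom}(\Phi^k\mathcal F,\Phi^k\mathcal G),\tag{3.3}$$
where the transition maps are given by $\operatorname{Res}$. It too has Rees and associated graded versions.

**Proposition 3.2.** *The map $\beta$ is an isomorphism for the functors $\bar\Phi^k$.*

*Proof.* By (3.1), the functor $(\bar\Phi^k)^L\bar\Phi^k$ has the kernel
$$\mathcal K_k=\operatorname{Sym}^{N+mk}(\mathcal R^\vee)\otimes\mathcal J^k,\qquad \mathcal J=\mathcal Hom(\det E_{1,o},\det E_{2,o}).$$
The kernel of the identity functor is the weight $N$ part of the algebra of functions on $\operatorname{Isom}(L_1,L_2)$. We must show that it is the colimit of the $\mathcal K_k$.

Evaluation at $o$ gives a map $\mathcal R\to\mathcal Hom(E_{1,o},E_{2,o})$. Hence $\Delta=\det\phi(o)$ is a section of $\operatorname{Sym}^m(\mathcal R^\vee)\otimes\mathcal J$. The functor $\operatorname{Res}$ keeps the first factors of a box power of $L$ and replaces the last $m$ factors by $\Lambda^mE_o$. On the tensor power of $\mathcal R$, it therefore applies the polarization of $\Delta$ to the last $m$ factors. Dually, the transition map $\mathcal K_k\to\mathcal K_{k+1}$ is multiplication by $\Delta$.

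The assertion is local on $\mathcal M\times\mathcal M$ in the smooth topology. So we may trivialize $\mathcal J$. By (2.1) we may also represent $\mathcal R$ by a complex of vector bundles $\mathcal R^0\to\mathcal R^1$. Then $\operatorname{Sym}(\mathcal R^\vee)$ is the Koszul complex of a section of $\mathcal R^1$ on the smooth total space of $\mathcal R^0$. The zero scheme of this section classifies homomorphisms $\phi:L_1\to L_2$. The colimit of the $\mathcal K_k$ is the weight $N$ part of $\operatorname{Sym}(\mathcal R^\vee)[\Delta^{-1}]$.

A homomorphism with $\Delta\ne0$ is injective. Since $\deg E_1=\deg E_2$, it is an isomorphism. So the part of the zero scheme where $\Delta\neq0$ is $\operatorname{Isom}(L_1,L_2)$, which is the diagonal $\mathcal M\to\mathcal M\times\mathcal M$.

Now $\dim\mathcal M=e$ as a stack. This equals the expected dimension $2\dim\mathcal M+\operatorname{rk}\mathcal R^0-\operatorname{rk}\mathcal R^1=2e-e$. Hence after inverting $\Delta$, the Koszul complex is a resolution of the functions on $\operatorname{Isom}(L_1,L_2)$. The counits are the maps restricting polynomials in $\phi$ to this locus, so they induce the required isomorphism. $\square$

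## 4. Intertwining operators

**4.1.** We can now prove the main results. In both theorems $\kappa$ is any complex number, and $\mathcal F,\mathcal G$ are any objects of $\mathsf C_N$.

**Theorem 4.1.** *Let $D=0$, $g\geqslant1$, $\gcd(m,d)=1$ and $N>m^2(2g-2)$. Then (3.2) is an isomorphism*
$$\bigoplus_{i=0}^{N-n}R\operatorname{Hom}_{\mathcal D}(\mathcal F,\mathcal G)[-2i]\ \cong\ R\operatorname{Hom}_{H_N}(\Phi\mathcal F,\Phi\mathcal G).$$

**Theorem 4.2.** *Let $D\ne0$, and let $\mathcal U$ satisfy (2.1).*

(i) *If all bundles in $\mathcal U$ are stable and $N>m^2(2g-2+\deg D)$, then $\Phi_N$ is fully faithful.*

(ii) *For any such $\mathcal U$ and any $N\geqslant1$, the map (3.3) is an isomorphism.*

*Proof of both theorems.* Let $\gamma$ denote $\alpha$ or $\beta$, as appropriate. We show that $\gamma$ is an isomorphism for all complexes of graded $\tilde{\mathcal D}$-modules. This suffices, because $\mathcal D$-modules and $H$-modules are the graded modules over the Rees algebras on which $\hbar$ is invertible. That identification is fully faithful on derived categories and is compatible with $\Phi$, $h$ and $\operatorname{Res}$.

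First take complexes of graded $\bar{\mathcal D}$-modules. The functor forgetting the grading has the right adjoint $\mathcal G\mapsto\bigoplus_j\mathcal G(j)$. So the graded map $\gamma$ is a direct summand of the ungraded one. It is an isomorphism by Propositions 3.1 and 3.2.

Next let $\mathcal F$ be any complex of graded $\tilde{\mathcal D}$-modules, and let $\mathcal G$ be annihilated by $\hbar$. Denote by a bar the derived reduction modulo $\hbar$. Then $\overline{\tilde\Phi\mathcal F}=\bar\Phi\bar{\mathcal F}$, since reduction is the cone of $\hbar$. By adjunction, $\gamma$ for the pair $(\mathcal F,\mathcal G)$ is identified with $\gamma$ for the pair $(\bar{\mathcal F},\mathcal G)$ over $\bar{\mathcal D}$. So it is an isomorphism.

Now suppose that $\mathcal F$ vanishes in the Rees degrees below some $a$, and let $\mathcal G$ be arbitrary. The Rees algebras are non-negatively graded, so the truncations $\mathcal G_{\geqslant b}$ are submodules. The functor $\tilde\Phi$ acts degree by degree, so it commutes with truncation. There are no derived homomorphisms from a module in degrees $\geqslant a$ to a module in degrees $<a$. Hence both sides of $\gamma$ vanish on $\mathcal G/\mathcal G_{\geqslant a}$.

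Each quotient $\mathcal G_{\geqslant b}/\mathcal G_{\geqslant b+1}$ is annihilated by $\hbar$. By induction on $b$, the map $\gamma$ is an isomorphism for all the quotients $\mathcal G/\mathcal G_{\geqslant b}$. Their tower stabilizes in each degree. So its homotopy limit is $\mathcal G$, and the same is true after applying $\tilde\Phi$. Therefore $\gamma$ is an isomorphism for $\mathcal G$.

Finally, any $\mathcal F$ is the union of its submodules $\mathcal F_{\geqslant a}$. Both sides of $\gamma$ take this colimit to a homotopy limit. $\square$

**Corollary 4.3.** *Under the assumptions of Theorem 4.1, let $\mathcal F$ and $\mathcal G$ be $\mathcal D$-modules on $M$. Then $\Phi$ induces bijections on $\operatorname{Hom}(\mathcal F,\mathcal G)$ and on $\operatorname{Ext}^1(\mathcal F,\mathcal G)$. In particular, $\Phi\mathcal F\cong\Phi\mathcal G$ implies $\mathcal F\cong\mathcal G$.*

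*Proof.* The summands with $i>0$ in Theorem 4.1 have no cohomology in degrees below two. $\square$

**4.2.** Keep the assumptions of Theorem 4.1. Let $\kappa$ be a positive integer with $\kappa d\equiv N\pmod m$. Then $\nu$ is an integer, so $\mathcal L$ is a line bundle and a $\mathcal D$-module.

Replacing $\kappa$ by $\kappa+m$ multiplies $\mathcal L$ by $\lambda(\mathcal E)^m\otimes(\det\mathcal E_o)^d$, which is the ample theta bundle of $M$. By Serre vanishing, for large $\kappa$ the complex $\Phi(\mathcal L)$ is a vector bundle $\mathbb V$ on $X^N$. Its fibres are the spaces of non-abelian theta functions
$$H^0(M,\ \mathcal L\otimes\mathcal E_{a_1}\otimes\dots\otimes\mathcal E_{a_N}).$$

The twisting of $\nabla$ and its pole at $o$ are scalar. Hence $\kappa^{-1}\nabla$ induces a flat connection on $\operatorname{End}\mathbb V$ outside the diagonals. This connection descends to the space of distinct unordered points. Let $\mathbb E$ be its local system of flat sections, and let $j$ be the inclusion of that space into $X^{(N)}$.

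**Corollary 4.4.** *For all sufficiently large $\kappa$ as above,*
$$H^*(X^{(N)},j_*\mathbb E)\ \cong\ H^*(M,\mathbb C)\otimes H^*(\mathbb P^{N-n},\mathbb C).$$
*In particular, only scalars commute with the monodromy of the surface braid group on $\mathbb V$.*

*Proof.* We have $\operatorname{Ext}^*_{\mathcal D}(\mathcal L,\mathcal L)=H^*(M,\mathbb C)$. By Theorem 4.1, it remains to identify the left side with $\operatorname{Ext}_H^*(\mathbb V,\mathbb V)$.

Let $T$ be the tangent bundle of $X^N$. Consider the $H$-modules $H\otimes_{\mathcal O\rtimes\mathfrak S_N}(\Lambda^iT\otimes\mathbb V)$. Over $X^N_\circ$ they form the Spencer resolution of $\mathbb V$, with the differential
$$b\otimes\omega\otimes v\ \mapsto\ \sum_p\bigl(b\nabla_p\otimes\iota_p\omega\otimes v-b\otimes\iota_p\omega\otimes\nabla_pv\bigr).$$
Here $\omega$ is a wedge product of the $\partial_q$, and $\iota_p$ is contraction with $dx_p$. The element $(\iota_p-\iota_q)\omega$ is fixed by $s_{pq}$. So the differential does not change if each $\nabla_p$ is replaced by $y_p$. It therefore extends over $X^{(N)}$. By Proposition 1.1, the associated graded complex is a Koszul complex, so we get a resolution of $\mathbb V$.

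Thus $\operatorname{Ext}^*_H(\mathbb V,\mathbb V)$ is the hypercohomology of the complex
$$\mathcal Q^\bullet=(\Omega^\bullet_{X^N}\otimes\operatorname{End}\mathbb V)^{\mathfrak S_N},$$
whose differential is the flat connection. By GAGA we may compute it analytically. We show that $\mathcal Q^\bullet$ resolves $j_*\mathbb E$ when $\kappa>N(N-1)$.

Take a point $a\in X^N$, and a frame of $\mathbb V$ near $a$ that is equivariant under the stabilizer of $a$. Let $\tau_{pq}$ be the matrices by which the transpositions in the stabilizer act on the fibre. Since the $y_p$ preserve $\mathbb V$, the connection on $\operatorname{End}\mathbb V$ has the form
$$d-\kappa^{-1}\sum_{p<q,\ a_p=a_q}\operatorname{ad}\tau_{pq}\ d\log(x_p-x_q)+(\text{a holomorphic form}).$$

Contraction with the Euler field $\epsilon=\sum_p(x_p-x(a_p))\,\partial_p$ preserves the stalk of $\mathcal Q^\bullet$. On the coefficients of $i$-forms, the covariant Lie derivative along $\epsilon$ acts as
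$$\epsilon+i-\kappa^{-1}\operatorname{ad}\Bigl(\sum\tau_{pq}\Bigr)+(\text{a holomorphic matrix vanishing at }a).$$
The eigenvalues of $\operatorname{ad}\sum\tau_{pq}$ are real and at most $N(N-1)$ in absolute value. So for $i\geqslant1$ this is a regular singular operator along rays, whose constant term has positive eigenvalues. It is therefore invertible on holomorphic germs. By Cartan's homotopy formula, $\mathcal Q^\bullet$ is exact in positive degrees.

Finally, the residue of the connection along a diagonal has eigenvalues among $0$ and $\pm2/\kappa$. None of these is a nonzero integer. Hence a single-valued flat section outside the diagonals extends holomorphically in codimension one, and so everywhere. Thus the degree zero cohomology sheaf of $\mathcal Q^\bullet$ is $j_*\mathbb E$. $\square$
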